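\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{rdlem}{Reduction Lemma}
\newtheorem*{corofift}{Corollary of the IFT}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Existence of Static Metric Extensions\\ near the Euclidean Ball}
\author{Claude}
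\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
P. Miao proved that a metric on the unit ball which is close to the Euclidean metric and has reflection invariant boundary data admits an asymptotically flat static extension satisfying Bartnik's boundary condition. We give a short proof of this theorem which does not use the symmetry. No gauge is fixed, no cokernel arises, and the only boundary value problem to be solved is the Dirichlet problem for harmonic functions outside the ball.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded region in a time-symmetric initial data set with metric $g$. R. Bartnik \cite{Bartnik_localmass} measures the mass of $\Omega$ by the infimum of the ADM masses of its asymptotically flat extensions with nonnegative scalar curvature and no horizon. He predicted that an extension attaining the infimum is static outside $\Omega$, and the scalar curvature deformation theorem of J. Corvino \cite{Corvino} explains why. One is thus led to the following problem \cite{Bartnik_energy}.

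\medskip
\noindent\underline{Static Extension Problem}:
\emph{Find an asymptotically flat, scalar flat and static metric $\tg$ outside $\Omega$ with
\begin{equation}\label{bd}
\tg|_{\partial\Omega}=g|_{\partial\Omega},\qquad H(\partial\Omega,\tg)=H(\partial\Omega,g). \tag{\textbf{bd}}
\end{equation}
Both mean curvatures are computed from the unit normal pointing out of $\Omega$.}
\medskip

P. Miao \cite{Miao} solved this problem when $\Omega$ is the unit ball $B_1\subset\R^3$, the metric $g$ is close to the Euclidean metric $g_o$ in $H^k$ with $k>\frac92$, and the boundary data are invariant under three orthogonal reflections. The purpose of this paper is to give a simple proof of his theorem, in the following stronger form. The function spaces are those of \cite{Miao} and are recalled in Section \ref{prelim}.

\begin{mainthm}
Let $\delta\in(-1,-\frac12]$ and let $k\ge3$ be an integer. Then $g_o$ has a neighborhood $U$ in $\cH^k(B_1)$ with the following property. For every $g\in U$ there is a scalar flat static metric $\tg$ on $\R^3\setminus B_1$, with positive potential $f$, such that $\tg-g_o\in\cH^k_\delta$, $f-1\in H^k_\delta$ and
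\[
\tg|_{S^2}=g|_{S^2},\qquad H(S^2,\tg)=H(S^2,g).
\]
\end{mainthm}

\begin{rmk}
We shall in fact extend every pair consisting of a metric and a function on $S^2$ which is close to $(g_o|_{S^2},H(S^2,g_o))$ in $\cH^{k-\frac12}(S^2)\times H^{k-\frac32}(S^2)$. The extension depends smoothly on the pair and inherits its symmetries in $O(3)$.
\end{rmk}

Miao fixes a gauge, obtains an elliptic boundary value system, and computes its six-dimensional cokernel by tensor harmonics; the symmetry serves to avoid this cokernel. It is known by now that the symmetry is unnecessary. M. Anderson \cite{Anderson} removed it by a brief kernel computation, which rests on the theorem that static metrics form a Banach manifold on which the boundary map is Fredholm of index zero \cite{AK}. Z. An and L.-H. Huang \cite{AH} treated star-shaped and generic domains by modifying the gauge-fixed elliptic system, and they have recently reached all connected bounded domains with smooth connected boundary through the stability of the ADM mass \cite{AH2}. A. Ellithy \cite{Ellithy} treated Schwarzschild spheres by a coupled system of elliptic and transport equations; see also \cite{AAEH}. These papers also prove local uniqueness, which we do not consider.

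The work closest to ours is that of D. Wiygul \cite{W1,W2}, in H\"older spaces. He splits the linearized problem into an interior equation with no boundary condition and a homogeneous equation with prescribed boundary data, and he solves the latter by a vector field and a harmonic function. We take both the splitting and this solution (Proposition \ref{boundary}) from him. His interior equation is solved only modulo the Lie derivative of $g_o$ along an auxiliary vector field, which is then carried through the nonlinear iteration.

Our simplification concerns the interior equation, and it has two parts. First, we take as unknowns $u=\log f$ and $\gamma=f^2\tg$, and we require $\gamma-g_o$ to decay \emph{twice as fast} as $u$. This is possible because the curvature of $\gamma$ is quadratic in $du$. At the faster rate, every divergence free symmetric tensor is a linearized Einstein tensor, as one sees by inverting the curl twice. Second, we solve only the orthogonal projection of the field equation onto the divergence free tensors. The remaining part then vanishes by the Bianchi identity and a one-line estimate. Hence we need no gauge or auxiliary unknown, no Lopatinski--Shapiro condition or index computation, and no separate treatment of a finite-dimensional obstruction.

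The individual tools are classical. The variables $(\gamma,u)$ are used for the extension problem in \cite{Ellithy,AAEH}, and the faster decay of $\gamma$ is familiar from the asymptotic theory of stationary fields \cite{BS}. The double curl is Beltrami's stress function in elasticity \cite{Gurtin,Carlson}. The device of solving a projected equation and recovering the rest from an integrability identity is borrowed from Kuranishi's deformation theory \cite{Kuranishi}.

\section{Preliminary}\label{prelim}

\begin{definition}
A metric $\tg$ is \textbf{static} with potential $f>0$ if
\begin{equation}\label{static}
f\Ric(\tg)=\Hess_{\tg}f,\qquad \Delta_{\tg}f=0.
\end{equation}
\end{definition}

Taking the trace shows that such a metric is scalar flat. Solutions will be produced by the Inverse Function Theorem in the following form, obtained by restricting $\Phi$ to $(\ker D\Phi(0))^\perp$.

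\begin{corofift}
Let $\Phi$ be a smooth map from a neighborhood of $0$ in a Hilbert space into another Hilbert space. If $D\Phi(0)$ is surjective, then $\Phi$ has a smooth right inverse which is defined near $\Phi(0)$ and sends $\Phi(0)$ to $0$.
\end{corofift}

Write $M=\R^3\setminus B_1$, $r=|x|$ and $\sigma_o=g_o|_{S^2}$. Operators without a subscript are Euclidean. Our sign convention is $H(S^2,g_o)=2$; the choice has no effect on \eqref{bd}. For an integer $m\ge0$ and $\tau\in\R$, let $H^m_\tau$ be the Hilbert space of functions on $M$ with norm
\begin{equation}\label{norm}
\|u\|_{m,\tau}^2=\sum_{j=0}^m\int_M|D^ju|^2\,r^{2(j-\tau)-3}\,dx .
\end{equation}
The same symbol is used for vector and matrix fields, through their Cartesian components. The letter $\cH$ indicates a space of symmetric $(0,2)$ tensors, and $H^s(S^2)$, $\cH^s(S^2)$, $\cH^k(B_1)$ are ordinary Sobolev spaces. We use three standard facts about these spaces \cite{Bartnik_mass,LM}.

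\medskip
\noindent\underline{Fact 1} (Sobolev calculus).
\emph{The maps $\partial_i:H^{m+1}_\tau\to H^m_{\tau-1}$ and $x^i:H^m_\tau\to H^m_{\tau+1}$ are bounded, as are the inclusion $H^m_\tau\subset H^m_{\tau'}$ for $\tau\le\tau'$ and the product $H^n_a\times H^m_b\to H^m_{a+b}$ for $n\ge\max(m,2)$. Functions in $H^2_\tau$ are continuous and satisfy $|u|\le C\|u\|_{2,\tau}\,r^\tau$. For $m\ge1$ the trace map $H^m_\tau\to H^{m-\frac12}(S^2)$ is bounded and surjective. Smooth functions of bounded support are dense in $H^m_\tau$.}

\medskip
\noindent\underline{Fact 2} (Poisson's equation with no boundary condition).
\emph{If $\tau\notin\Z$, then $\Delta:H^{m+2}_\tau\to H^m_{\tau-2}$ is surjective.}

\smallskip
Indeed, \cite[Theorem 1.7]{Bartnik_mass} says that this map is an isomorphism when $M$ is replaced by $\R^3\setminus\{0\}$ in \eqref{norm}. One extends the source across $S^2$ so that it vanishes near the origin, solves, and restricts to $M$.

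\medskip
For a function $w$ on $S^2$, let $w_l$ be its spherical harmonic component of degree $l\ge0$. Thus $\Delta_{S^2}w_l=-l(l+1)w_l$, and $w\in H^s(S^2)$ if and only if $\sum(1+l)^{2s}\|w_l\|_{L^2}^2<\infty$.

\medskip
\noindent\underline{Fact 3} (the exterior Dirichlet problem).
\emph{Let $m\ge2$ and $w\in H^{m-\frac12}(S^2)$. The unique harmonic function on $M$ which equals $w$ on $S^2$ and tends to $0$ at infinity is $\sum_l r^{-l-1}w_l$. It is of class $H^m$ up to $S^2$, and it lies in $H^m_\tau$ if and only if $w_l=0$ whenever $-l-1\ge\tau$.}

\medskip
Until the proof of the Main Theorem, we fix $k\ge3$ and assume that
\[
-1<\delta<-\tfrac12,\qquad\text{so that}\qquad -2<2\delta<-1 .
\]
We look for a solution of \eqref{static} of the form
\begin{equation}\label{ansatz}
\tg=e^{-2u}\gamma,\qquad f=e^u,\qquad \gamma=g_o+h,\qquad (h,u)\in\cH^k_{2\delta}\times H^k_\delta,
\end{equation}
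with $(h,u)$ small. In dimension three the formulas for a conformal change read
\begin{align*}
\Ric(\tg)&=\Ric(\gamma)+\Hess_\gamma u+du\otimes du+(\Delta_\gamma u-|du|_\gamma^2)\,\gamma,\\
f^{-1}\Hess_{\tg}f&=\Hess_\gamma u+3\,du\otimes du-|du|_\gamma^2\,\gamma .
\end{align*}
The $\gamma$-trace of the second line is $\Delta_\gamma u$. Hence \eqref{static} follows from
\begin{equation}\label{conf}
\Ric(\gamma)=2\,du\otimes du,\qquad\Delta_\gamma u=0 .
\end{equation}
Let $G(\gamma)=\Ric(\gamma)-\frac12R(\gamma)\gamma$ be the Einstein tensor, and put
\[
E=E(h,u)=G(\gamma)-2\,du\otimes du+|du|^2_\gamma\,\gamma .
\]
Since $\Ric(\gamma)-2\,du\otimes du=E-(\tr_\gamma E)\gamma$, the first equation in \eqref{conf} holds when $E=0$.

By Fact 1, $H^k_\delta$ and $H^k_{2\delta}$ are Banach algebras. Expanding in power series, we see that $\gamma^{-1}-g_o^{-1}\in H^k_{2\delta}$, $\tg-g_o\in\cH^k_\delta$ and $f-1\in H^k_\delta$ depend smoothly on small $(h,u)$. The tensor $E$ is a linear combination of $\partial^2h$, $\partial h\,\partial h$ and $\partial u\,\partial u$, and $\Delta_\gamma u$ is a linear combination of $\partial^2u$ and $\partial h\,\partial u$, with coefficients polynomial in $\gamma$ and $\gamma^{-1}$. So
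\[
E(h,u)\in\cH^{k-2}_{2\delta-2}\qquad\text{and}\qquad\Delta_\gamma u\in H^{k-2}_{\delta-2}
\]
also depend smoothly on $(h,u)$. The contracted Bianchi identity gives
\begin{equation}\label{bianchi}
\Div_\gamma E=-2(\Delta_\gamma u)\,du ,
\end{equation}
first for smooth $(h,u)$ and then, by density, as an identity in $H^{k-3}_{2\delta-3}$ for all small $(h,u)$.

Now consider the closed subspace
\[
\cK=\{T\in\cH^{k-2}_{2\delta-2}\ |\ \Div T=0\},
\]
and let $P:\cH^{k-2}_{2\delta-2}\to\cK$ be the orthogonal projection. The next lemma takes the place of gauge fixing.

\begin{rdlem}
If $(h,u)\in\cH^k_{2\delta}\times H^k_\delta$ is small enough and
\[
PE(h,u)=0,\qquad\Delta_\gamma u=0,
\]
then $E(h,u)=0$. Consequently the pair $(\tg,f)$ in \eqref{ansatz} solves \eqref{static}.
\end{rdlem}

\begin{proof}
The map $\Div:\cH^{k-2}_{2\delta-2}\to H^{k-3}_{2\delta-3}$ is surjective, by Fact 2 and the identity
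\[
\Div\big(L_Xg_o-(\Div X)g_o\big)=\Delta X,\qquad X\in H^{k-1}_{2\delta-1}.
\]
By the open mapping theorem, its restriction to $\cK^\perp$ has a bounded inverse. By hypothesis $E\in\cK^\perp$, and $\Div_\gamma E=0$ by \eqref{bianchi}. The difference $\Div E-\Div_\gamma E$ consists of terms $(\gamma^{-1}-g_o^{-1})\,\partial E$ and $\gamma^{-1}\gamma^{-1}(\partial h)E$. Fact 1 therefore gives
\[
\|E\|_{k-2,\,2\delta-2}\le C\,\|\Div E-\Div_\gamma E\|_{k-3,\,2\delta-3}\le C'\,\|h\|_{k,\,2\delta}\,\|E\|_{k-2,\,2\delta-2},
\]
where $C'$ depends only on $k$ and $\delta$. If $C'\|h\|_{k,\,2\delta}<1$, then $E=0$.
\end{proof}

\section{Linearization at the Flat Metric}

For a metric $g$ of class $H^k$ on either side of $S^2$, write
\[
\cB(g)=\big(g|_{S^2},\,H(S^2,g)\big)\ \in\ \cD:=\cH^{k-\frac12}(S^2)\times H^{k-\frac32}(S^2).
\]
The mean curvature is an affine function of $\partial g$ whose coefficients are smooth functions of $x$ and $g$. By the product and trace theorems, $\cB$ is smooth near $g_o$, both on $g_o+\cH^k_\delta$ and on $\cH^k(B_1)$. In view of the Reduction Lemma, we study the smooth map
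\[
\Phi(h,u)=\big(PE(h,u),\ \Delta_\gamma u,\ \cB(e^{-2u}\gamma)\big)\ \in\ \cK\times H^{k-2}_{\delta-2}\times\cD,
\]
defined near $0$ in $\cH^k_{2\delta}\times H^k_\delta$. We have $\Phi(0)=(0,0,\cB(g_o))$ and
\begin{equation}\label{DPhi}
D\Phi(0)(h,v)=\big(PG'(h),\ \Delta v,\ \cB'(h-2vg_o)\big),
\end{equation}
where a prime denotes the differential at $g_o$. We shall need $\cB'$ only on Lie derivatives and on multiples of $g_o$. Below, $\ve_{ijn}$ is the alternating symbol and repeated indices are summed.

\begin{lemma}\label{lin}
For $h\in\cH^k_{2\delta}$,
\begin{equation}\label{Gprime}
G'(h)_{ij}=\tfrac12\,\ve_{iab}\,\ve_{jcd}\,\partial_a\partial_c h_{bd}.
\end{equation}
Let $v\in H^k_\delta$, and let $X\in H^{k+1}_{2\delta+1}$ be a vector field with $X=Y+\phi\,\partial_r$ on $S^2$, where $Y$ is tangent to $S^2$. Then $G'(L_Xg_o)=0$ and
\begin{equation}\label{Bprime}
\cB'(L_Xg_o-2vg_o)=\big(L_Y\sigma_o+2(\phi-v)\sigma_o,\ \ -\Delta_{S^2}\phi-2\phi+2v-2\partial_rv\big).
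\end{equation}
\end{lemma}

\begin{proof}
By density we may take all fields smooth and of bounded support. In dimension three, if $e$ is a unit vector, then $-G(e,e)$ is the sectional curvature of the plane $e^\perp$. The linearized curvature tensor at $g_o$ thus gives
\[
G'(h)_{33}=\tfrac12\big(\partial_1^2h_{22}+\partial_2^2h_{11}\big)-\partial_1\partial_2h_{12}.
\]
This is \eqref{Gprime} for $i=j=3$. Both sides of \eqref{Gprime} are symmetric tensors and the third axis is arbitrary, so \eqref{Gprime} follows. Its right side vanishes for $h_{bd}=\partial_bX_d+\partial_dX_b$.

Pulling $g_o$ back by the flow of (an extension of) $X$ amounts to moving $S^2$ in $\R^3$ with velocity $Y+\phi\,\partial_r$. The unit sphere has second fundamental form $\sigma_o$ and constant mean curvature. So the first variation formulas for the induced metric and the mean curvature give
\[
\cB'(L_Xg_o)=(L_Y\sigma_o+2\phi\,\sigma_o,\ -\Delta_{S^2}\phi-2\phi).
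\]
To obtain \eqref{Bprime}, add the derivative at $t=0$ of $\cB(e^{-2tv}g_o)=\big(e^{-2tv}\sigma_o,\ e^{tv}(2-2t\,\partial_rv)\big)$.
\end{proof}

\section{Absence of Obstruction in the Interior}

We first construct vector potentials for fields that decay faster than $r^{-2}$.

\begin{lemma}\label{curl}
Let $m\ge1$, $\tau<-2$ and $\tau\notin\Z$. Every divergence free vector field $F\in H^m_\tau$ is the curl of a vector field in $H^{m+1}_{\tau+1}$.
\end{lemma}

\begin{proof}
By Fact 2 there is a vector field $V\in H^{m+2}_{\tau+2}$ with $\Delta V=F$. Then
\[
F=\nabla p-\curl\curl V,\qquad p=\Div V\in H^{m+1}_{\tau+1},
\]
and $\Delta p=\Div F=0$. By Fact 3, $p=\sum r^{-l-1}w_l$ with $w\in H^{m+\frac12}(S^2)$, and $w_0=0$ because $\tau+1<-1$. Put
\[
q=\sum_{l\ge1}\frac1l\,r^{-l-1}w_l .
\]
The boundary value of $q$ lies in $H^{m+\frac32}(S^2)$ and involves the same degrees $l$ as $w$. By Fact 3 again, $q$ is a harmonic function in $H^{m+2}_{\tau+1}$. Since $q+r\partial_rq=-p$, we have
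\[
\curl(x\times\nabla q)=x\,\Delta q-\nabla(q+r\partial_rq)=\nabla p .
\]
Hence $F$ is the curl of $x\times\nabla q-\curl V\in H^{m+1}_{\tau+1}$.
\end{proof}

Both $2\delta-2$ and $2\delta-1$ are admissible values of $\tau$, so the lemma can be applied twice to an element of $\cK$. This is the reason for giving $h$ the weight $2\delta$.

\begin{proposition}\label{interior}
For every $T\in\cK$ there is $h\in\cH^k_{2\delta}$ with $G'(h)=T$.
\end{proposition}

\begin{proof}
Lemma \ref{curl}, applied to each column of $T$, gives a matrix field $A\in H^{k-1}_{2\delta-1}$ with $T_{ij}=\ve_{iab}\,\partial_aA_{bj}$. Since $T$ is symmetric,
\[
0=\ve_{ijn}T_{ij}=\partial_jA_{nj}-\partial_n\tr A .
\]
This says that the rows of $A-(\tr A)I$ are divergence free, where $I$ is the identity matrix. Lemma \ref{curl}, applied to these rows, gives a matrix field $B\in H^k_{2\delta}$ with $A_{bj}=\ve_{jcd}\,\partial_cB_{bd}+(\tr A)I_{bj}$. Therefore
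\[
T_{ij}=\ve_{iab}\,\ve_{jcd}\,\partial_a\partial_cB_{bd}+\ve_{iaj}\,\partial_a\tr A .
\]
Exchanging $i$ and $j$ replaces $B$ by its transpose $B^t$ in the first term and reverses the sign of the second. Averaging the two expressions and using \eqref{Gprime}, we obtain $T=G'(B+B^t)$.
\end{proof}

\begin{rmk}
The proposition would be false with $\delta$ in place of $2\delta$. If $T$ is symmetric and divergence free and $Z$ is a Euclidean Killing field, then the flux $\oint_{|x|=r}T(Z,\partial_r)$ does not depend on $r$. It vanishes for $T=G'(h)$, as one sees by cutting $h$ off near infinity. But if $Z=a\times x$ with $a\ne0$, then $T=L_{r^{-3}Z}\,g_o\in\cH^{k-2}_{\delta-2}$ is divergence free and $T(Z,\partial_r)=-3r^{-4}|Z|^2$.
\end{rmk}

\section{Solution of the Boundary Equations on $S^2$}

The next statement is the Sobolev version of a result of Wiygul \cite{W1}, \cite[Section 2]{W2}. The operator with eigenvalues $(l+1)(l+2)$ that appears in the proof is, up to sign, the one in Anderson's kernel computation \cite{Anderson}.

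\begin{proposition}\label{boundary}
For every $(s,\eta)\in\cD$ there are a vector field $X\in H^{k+1}_{2\delta+1}$ and a harmonic function $v\in H^k_\delta$ with $\cB'(L_Xg_o-2vg_o)=(s,\eta)$.
\end{proposition}

\begin{proof}
We first recall why one can write
\begin{equation}\label{split}
s=L_Y\sigma_o+2w\,\sigma_o
\end{equation}
with a tangent field $Y\in H^{k+\frac12}(S^2)$ and a function $w\in H^{k-\frac12}(S^2)$. The map sending $Y$ to the trace free part of $L_Y\sigma_o$ is the Cauchy--Riemann operator on vector fields, which is elliptic on the closed surface $S^2$. Its cokernel consists of the real parts of holomorphic quadratic differentials $a(z)\,dz^2$. In a stereographic coordinate $a$ is entire and $O(|z|^{-4})$, hence zero. So the map is surjective, and \eqref{split} follows.

For $\phi\in H^{k+\frac12}(S^2)$, to be chosen below, let $X\in H^{k+1}_{2\delta+1}$ be any extension of $Y+\phi\,\partial_r$, and let
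\[
v=\sum_{l\ge0}r^{-l-1}(\phi_l-w_l).
\]
Since $\delta>-1$, Fact 3 shows that $v$ is a harmonic function in $H^k_\delta$. By \eqref{split}, the first component of \eqref{Bprime} equals $s$. The part of degree $l$ of the second component is
\[
\big(l(l+1)-2\big)\phi_l+2(l+2)(\phi_l-w_l)=(l+1)(l+2)\,\phi_l-2(l+2)\,w_l .
\]
It equals $\eta_l$ if we choose
\[
\phi_l=\frac{\eta_l}{(l+1)(l+2)}+\frac{2w_l}{l+1},\qquad l\ge0.
\]
Because $\eta\in H^{k-\frac32}(S^2)$ and $w\in H^{k-\frac12}(S^2)$, this does define a function $\phi\in H^{k+\frac12}(S^2)$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proposition}\label{onto}
The map $D\Phi(0):\cH^k_{2\delta}\times H^k_\delta\to\cK\times H^{k-2}_{\delta-2}\times\cD$ is surjective.
\end{proposition}

\begin{proof}
Let $(T,\psi,b)$ lie in the target. Proposition \ref{interior} and Fact 2 give $h_1\in\cH^k_{2\delta}$ and $v_1\in H^k_\delta$ with $G'(h_1)=T$ and $\Delta v_1=\psi$. Proposition \ref{boundary} gives $X\in H^{k+1}_{2\delta+1}$ and a harmonic function $v_2\in H^k_\delta$ with
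\[
\cB'(L_Xg_o-2v_2g_o)=b-\cB'(h_1-2v_1g_o).
\]
Since $G'(L_Xg_o)=0$ and $PT=T$, formula \eqref{DPhi} shows that $D\Phi(0)$ sends $(h_1+L_Xg_o,\ v_1+v_2)$ to $(T,\psi,b)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The case $\delta=-\frac12$ follows from the case $\delta=-\frac34$, because $H^k_{-3/4}\subset H^k_{-1/2}$. So we may assume $-1<\delta<-\frac12$, as above. By Proposition \ref{onto} and the Corollary of the IFT, for each $b\in\cD$ near $\cB(g_o)$ there is a pair $(h,u)$ with
\[
\Phi(h,u)=(0,0,b).
\]
It depends smoothly on $b$ and vanishes for $b=\cB(g_o)$. If $b$ lies in a small enough neighborhood $W$ of $\cB(g_o)$, the Reduction Lemma applies. Then $\tg=e^{-2u}(g_o+h)$ is a scalar flat static metric with potential $f=e^u$, and we have $\tg-g_o\in\cH^k_\delta$, $f-1\in H^k_\delta$ and $\cB(\tg)=b$.

Finally, $\cB$ is continuous near $g_o$ in $\cH^k(B_1)$, so it maps some neighborhood $U$ of $g_o$ into $W$. For $g\in U$ we take $b=\cB(g)$.
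\end{proof}

\begin{rmk}
The group $O(3)$ preserves the norms \eqref{norm}, so it commutes with $P$ and $\Phi$ and preserves $(\ker D\Phi(0))^\perp$. The solution above is the only small one in that subspace. Hence any element of $O(3)$ that fixes $b$ also fixes $(\tg,f)$. In particular, reflection invariant data receive reflection invariant extensions, as in \cite{Miao}.
\end{rmk}

\end{document}
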